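# Undecidable Orbits of Rational Rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finitely generated semigroup of rational rotations of $\mathbb R^3$ whose membership problem is undecidable. The orbit of the north pole under this semigroup is a noncomputable set of rational points on the sphere. The membership problem was known to be undecidable for rotations of $\mathbb R^4$ and is decidable in the plane, so this settles the remaining dimension. It also follows that no algorithm decides whether a two-state quantum automaton accepts some word with probability 1. The proof uses the "size" of a rotation, the power of a prime in its denominator, at many primes at once.

## 1. Introduction and Results

Our subject is the set of orientations that can be reached by composing rotations of Euclidean 3-space taken from a finite list. The rotations have rational entries and may be repeated in any order, but their inverses need not be on the list. The *membership problem* asks whether a given rotation is such a product. The *orbit problem* asks whether some product carries one given point of the sphere to another. We show that neither can be solved by an algorithm.

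Bell and Potapov [BP] proved that the orbit problem is undecidable on the 3-sphere, and left the 2-sphere open. Dimension four is easier because $SO(4,\mathbb Q)$ contains a direct product of two nonabelian free groups, where even subgroup membership is undecidable [Mi]. For quantum automata, Blondel, Jeandel, Koiran and Portier [BJKP] obtained undecidability of exact acceptance with $6\times6$ orthogonal matrices. They also showed that the corresponding questions with strict inequalities are decidable.

There is a parallel literature on integer matrices, surveyed in [D]. Paterson [P] proved that one cannot decide whether the zero matrix is a product of given $3\times3$ matrices. Quartz, Shevchenko, De Sterck and Liu [QSDL] recently did the same for $2\times2$ matrices. For nonsingular $2\times 2$ integer matrices, membership is decidable [PS]. These results do not cover $SO(3,\mathbb Q)$, where the usual ways of storing words in matrices fail. A rotation of infinite order commutes only with rotations about its own axis, so there is no pair of commuting nonabelian free semigroups. Triangular unitary matrices are diagonal, so they cannot be used to write strings of digits.

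We take our main tool from the study of the quaquaversal tiling by Draco, Sadun and Van Wieren [DSV], which builds on [RS]. They assign to each tile orientation a *size*, which can be read from the power of 2 in the denominator of its matrix. The numerator modulo 2 has a pattern that survives multiplication. The size therefore behaves like a counter, changing by a simple rule as a word is extended. In [DSV] that counter performs a random walk. Here we have one counter for each odd prime, and we make them solve Diophantine equations.

Let $G$ be the group of quaternions $\alpha+\beta\mathbf i+\gamma\mathbf j+\delta\mathbf k$ of norm 1 with rational coefficients. An element $g$ acts on $\mathbb R^3$ by the rational rotation $v\mapsto gvg^{-1}$. We call $\mathbf k$ the north pole, and write $\mathbb N=\{0,1,2,\dots\}$.

**Theorem 1.1.** *Let $R\subset\mathbb N$ be recursively enumerable. There are a finite set $F\subset G$ and elements $t,h\in G$ such that, for each $m\in\mathbb N$, the following are equivalent:*

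1. *$m\in R$.*
2. *$th^m$ is a product of elements of $F$.*
3. *Some product of elements of $F$ sends the north pole to the same point as $th^m$ does.*

Equality of rotations is implied by statement 2 and implies statement 3. Taking $R$ noncomputable therefore gives:

**Theorem 1.2.** *There is a finitely generated subsemigroup of $SO(3,\mathbb Q)$ with undecidable membership problem, under which the orbit of the north pole is noncomputable. Membership in finitely generated subsemigroups of $SO(n,\mathbb Q)$ is decidable if and only if $n\le2$.*

(For $n=2$, factorization in the Gaussian integers turns membership into an integer linear program. For $n>3$, use the inclusion $SO(3)\subset SO(n)$.)

We may also identify $G$ with the matrices of $SU(2)$ having entries in $\mathbb Q(\sqrt{-1})$, in such a way that $\mathbf k$ is diagonal. Two elements then move the north pole to the same place exactly when their first columns are proportional. This gives a statement about a single qubit.

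**Theorem 1.3.** *There are finitely many matrices in $SU(2)$, with entries in $\mathbb Q(\sqrt{-1})$, for which the following is undecidable: given a unit vector $\psi\in\mathbb Q(\sqrt{-1})^2$, is there a product $U$ of these matrices with $|\langle\psi,U(1,0)^T\rangle|^2=1$?*

The main new device is the following. If an exponent $k$ is close to 0 modulo a high power of one prime, and close to 1 modulo a high power of another, then a suitable power $g^k$ looks like the identity at the first prime and like $g$ at the second. One word can thus be made to satisfy two different equations in a free group, and sizes can certify that $k$ was chosen accurately enough. This substitutes for the missing direct product.

The paper is organized as follows. Section 2 develops the rules for sizes in $G$. Section 3 encodes Diophantine equations as linear conditions on the sizes of a product. Section 4 converts those conditions into membership and proves Theorem 1.1. Section 5 lists some remaining questions.

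## 2. The group $G$

For each odd prime $p$, fix an isomorphism between the quaternions with coefficients in $\mathbb Z_p$ and the matrix ring $M_2(\mathbb Z_p)$. It embeds $G$ in $SL_2(\mathbb Q_p)$.

The *size* $|g|_p$ of $g\in SL_2(\mathbb Q_p)$ is the least $n\ge0$ for which $p^ng$ is integral. Its *leading term* is $\bar g=p^ng \bmod p$, and its *type* is the pair $(n,\bar g)$. We call $g$ *neutral* if its type is $(0,I)$. The neutral elements form a normal subgroup $K$ of $SL_2(\mathbb Z_p)$.

If $n>0$, then $\bar g$ has rank one. Its image is the *head* of $g$ and its kernel is the *tail*. These are lines in $\mathbb F_p^2$. We write $z$ for the line through $(z,1)^T$ and $\infty$ for the line through $(1,0)^T$. Put
$$\Delta=\begin{pmatrix}1/p&0\\0&p\end{pmatrix},\qquad E=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
Thus $\Delta$ has type $(1,E)$, head $\infty$ and tail $0$.

**Theorem 2.1.** *In $SL_2(\mathbb Q_p)$ the following hold.*

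1. *We have $|gh|_p\le|g|_p+|h|_p$ and $|g^{-1}|_p=|g|_p$. Inversion exchanges head and tail. The product $gh$ has type $(|g|_p+|h|_p,\bar g\bar h)$, unless both factors have positive size and the tail of $g$ is the head of $h$.*
2. *Every pair $(0,M)$ with $M\in SL_2(\mathbb F_p)$ is a type, as is every pair $(n,M)$ with $n>0$ and $M$ of rank one. The elements of one type form a single double coset $KgK$, and hence an open set.*
3. *Suppose the sizes of the factors in a product add up to $A$. Changing factors of size 0 by multiples of $p^{A+1}$ does not change the type of the product.*
4. *If $g$ has size 0, $\bar g$ is unipotent and $p^\nu$ divides $k$, then $g^k\equiv I\pmod{p^\nu}$.*

**Proof.** For part 1, multiply the integral matrices $p^{|g|_p}g$ and $p^{|h|_p}h$ and reduce modulo $p$. The result is nonzero except in the stated case. The claims about inverses hold because $g^{-1}$ is the adjugate of $g$.

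Part 2 is clear for size 0. Since $SL_2(\mathbb F_p)$ is transitive on nonzero rows and on nonzero columns, multiplication on both sides by $SL_2(\mathbb Z_p)$ reduces the other cases to $M=E$. The element $\Delta^n$ has type $(n,E)$. If $g$ also has this type, write $p^ng=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$. Then
$$g=\begin{pmatrix}\alpha&0\\\gamma&1/\alpha\end{pmatrix}\Delta^n\begin{pmatrix}1&\beta/\alpha\\0&1\end{pmatrix}\in K\Delta^nK.$$

In part 3 the product changes by an element of $pM_2(\mathbb Z_p)$. In part 4 we have $g^p\equiv I\pmod p$, and each further $p$-th power gains a factor of $p$. ∎

We quote two standard facts about $G$. Both apply because the quaternions split at the prime 3.

**Strong approximation** ([V, Théorème III.4.3]). Let $\mathcal P$ be a finite set of primes greater than 3, and let $\Gamma\subset G$ consist of the elements of size 0 at all odd primes outside $\mathcal P\cup\{3\}$. Then $\Gamma$ is dense in $\prod_{p\in\mathcal P}SL_2(\mathbb Q_p)$.

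**Cocompactness** ([V, Théorème IV.1.1]). The elements of $G$ of size 0 at all primes greater than 3 form a cocompact subgroup of $SL_2(\mathbb Q_3)$. Hence, for each subgroup $\Lambda$ of finite index in it, there is a constant $C$ such that every coset $\Lambda y$ in $SL_2(\mathbb Q_3)$ contains an element of size at most $C$.

Strong approximation lets us prescribe types independently at all primes of $\mathcal P$, with no control at 3. Cocompactness restores that control. Put
$$\Sigma_p(n)=K\Delta^nK,\qquad H(\mathbf v)=\{g\in\Gamma: g\in\Sigma_p(v_p)\text{ for all }p\in\mathcal P\}\tag{2.2}$$
for $n\in\mathbb N$ and $\mathbf v\in\mathbb N^{\mathcal P}$. By Theorem 2.1, $H(\mathbf v)H(\mathbf v')\subset H(\mathbf v+\mathbf v')$. The group $H(0)$ has finite index in the cocompact group above.

Let $H_L(\mathbf v)$ consist of the elements of $H(\mathbf v)$ with $|g|_3\le L$. This is a finite set, since the coefficients lie in $[-1,1]$ and have bounded denominators. (No denominator in $G$ is divisible by 4, because four squares add up to a multiple of 8 only when all are even.)

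**Theorem 2.3.** *There is a constant $L$, depending only on $\mathcal P$, with the following property. If $n\ge1$, $g\in H(\mathbf v_1+\dots+\mathbf v_n)$ and $|g|_3\le n$, then $g\in H_L(\mathbf v_1)\cdots H_L(\mathbf v_n)$.*

**Proof.** If $g\in H(\mathbf v+\mathbf v')$, then for each $p\in\mathcal P$ the set
$$\{y\in\Sigma_p(v_p):y^{-1}g\in\Sigma_p(v'_p)\}$$
is open and nonempty. Strong approximation gives $g\in H(\mathbf v)H(\mathbf v')$. By induction, the element in the theorem is a product $h_1\cdots h_n$ with $h_i\in H(\mathbf v_i)$.

At the prime 3, $g$ lies in $SL_2(\mathbb Z_3)\Delta^{|g|_3}SL_2(\mathbb Z_3)$. So there are $y_0=1,y_1,\dots,y_n=g$ in $SL_2(\mathbb Q_3)$ with $|y_{i-1}^{-1}y_i|_3\le1$. For $0<i<n$, cocompactness gives $g_i\in h_1\cdots h_iH(0)$ with $|g_i^{-1}y_i|_3\le C$. Set $g_0=1$ and $g_n=g$. Then $g_{i-1}^{-1}g_i\in H_L(\mathbf v_i)$, with $L=2C+1$. ∎

## 3. Arithmetic with sizes

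In this section we work with words in a free group whose letters are assigned values in $G$. The size of a word means the size of its value. We write $\#x$ for the number of occurrences of $x^{\pm1}$ in the reduced word.

Sizes can count letters. Number the letters, and take distinct large primes $r$ and $r_x$, one for each letter $x$. At all of these *counting primes*, give the $j$-th letter head $2j$ and tail $2j+1$. Give it size 1, except that $x$ has size 2 at $r_x$. In a reduced word no tail equals the next head, so sizes add, and
$$\#x=|w|_{r_x}-|w|_r\tag{3.1}$$
for every word $w$.

Sizes can also detect divisibility of an exponent. Call a pair $(d,e)$ a *gauge at $p$* if $d$ has type $(1,I-E)$ and $e\equiv\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)\pmod{p^2}$. These are nonempty open conditions.

**Theorem 3.2.** *Let $(d,e)$ be a gauge at $p$, and let $J,k\ge1$. Then $d^{-J}e^kd^J$ has size $\max(0,\,2J-1-\operatorname{ord}_pk)$. If this size is positive, the tail is $\infty$.*

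**Proof.** The matrix $pd$ reduces to $\operatorname{diag}(0,1)$. By Hensel's lemma we can diagonalize it by a matrix congruent to $I$ modulo $p$. This conjugation changes neither types nor $e \bmod p^2$. So assume $d=\operatorname{diag}(\lambda,\lambda^{-1})$, with $\operatorname{ord}_p\lambda=1$.

Write $e^k=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$. Since $p$ is odd, the binomial theorem gives $\operatorname{ord}_p\beta=1+\operatorname{ord}_pk$. Both claims can now be read from
$$d^{-J}e^kd^J=\begin{pmatrix}\alpha&\lambda^{-2J}\beta\\\lambda^{2J}\gamma&\delta\end{pmatrix}.\qquad∎$$

Next we multiply. As in Büchi and Senger's work on word equations [BS], a product will appear as the number of letters in a periodic word. We use twelve letters:
$$a,\ c,\ d_0,\ d_1,\ e_0,\ e_1,\ y_1,\ y_2,\ y_3,\ z_1,\ z_2,\ z_3.$$
Put $x_j=z_jy_jz_j^{-1}$, $c_1=c_2=c$ and $c_3=c^{-1}$. A *switch* is a word
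$$s_j=x_j^{k_j}(x_j^{-1}c_j)^{k'_j}=z_jy_j^{k_j-1}z_j^{-1}c_j\,(z_jy_j^{-1}z_j^{-1}c_j)^{k'_j-1},\tag{3.3}$$
with $k_j,k'_j\ge2$. The second expression is reduced. It has $\#z_j=2k'_j$ and $\#y_j=k_j+k'_j-2$, so the counts determine both exponents. Replacing both exponents by 0 would give $1$, and replacing both by 1 would give $c_j$.

A *chain* is a word $ca^{i_1}ca^{i_2}\cdots ca^{i_l}c$ with $l\ge1$ and nonzero exponents. A *block* is a word $w=D_0D_1C$, where
$$D_\kappa=d_\kappa^{-J_\kappa}e_\kappa^{m_\kappa}d_\kappa^{J'_\kappa},\qquad C=a^{i}\,Y^{-1}s_1\,a^{n}s_2\,a^{-n'}\,Y's_3\,a^{-i'}.\tag{3.4}$$
Here $Y,Y'$ are chains, $i,i'$ are nonzero, $J_\kappa,J'_\kappa,m_\kappa,n,n'$ are positive, and $m_0$ is odd. With the switches in reduced form, blocks are reduced words, and they form a regular language.

Take five distinct *test primes* $p_0,p_1,p_2,q_0,q_1\ge7$, and require the following.

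- $(d_0,e_0)$ is a gauge at $p_0,p_2,q_0$, and $(d_1,e_1)$ is a gauge at $p_1,q_1$.
- At $p_0,p_1,p_2$, the letter $a$ has size 1, head 0 and tail 1, while $c$ has size 0 and $\bar c=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$.
- At $p_2$, the letter $y_3$ has size 0 and $\bar y_3=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
- In all other cases the letters are neutral at the test primes.

For a block $w$, define
$$k=\#e_0,\qquad A=\#a,\qquad B=\tfrac12(\#c-3k+2),\qquad N=|w|_{p_2}.$$
We call $w$ *admissible* if it satisfies the linear conditions
$$\begin{gathered}\#e_1=k-1,\qquad \#z_j=2k,\qquad\#y_j=2k-2\quad(j=1,2,3),\\ \#d_0=\#d_1=2(A+N+1),\\ |w|_{p_0}=|w|_{p_1}=|w|_{q_0}=|w|_{q_1}=0.\end{gathered}\tag{3.5}$$

**Theorem 3.6.** *In an admissible block, $B$ is an integer at least 3, and $A=2nB$ for an integer $n$ with $1\le n\le N/2$. Conversely, for all integers $B\ge3$ and $n\ge1$ there is an admissible block with this value of $B$, with $A=2nB$ and with $N=2n$.*

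**Proof.** We first compute sizes under the following assumptions: all switch exponents equal $k$, $m_\kappa=k-\kappa$, $J_\kappa=J'_\kappa$, and
$$(p_0p_2)^{A+1}\mid k,\qquad p_1^{A+1}\mid k-1.\tag{3.7}$$
By part 4 of Theorem 2.1, $s_j\equiv1$ modulo $p_0^{A+1}$ and $s_j\equiv c_j$ modulo $p_1^{A+1}$. By part 3, $C$ has the same type at $p_\kappa$ as $C_\kappa$, where
$$C_0=(a^iY^{-1})(a^{n-n'}Y'a^{-i'}),\qquad C_1=(a^iY^{-1})(ca^nca^{-n'}Y'c^{-1}a^{-i'}).$$

Each parenthesized factor, once reduced, has no two adjacent letters $c^{\pm1}$. So the reduced form of $C_\kappa$ contains $c$ only to the powers $\pm1,\pm2$. These powers move $\{0,1\}$ to a disjoint set of finite lines. Therefore the size of $C_\kappa$ is the number of letters $a^{\pm1}$ in its reduced form, and its head, if it has one, is not $\infty$. The tail of $D_\kappa$, if it has one, is $\infty$, and $D_{1-\kappa}$ is neutral. Hence
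$$|w|_{p_\kappa}=|D_\kappa|_{p_\kappa}+\#a(C_\kappa)\qquad(\kappa=0,1).\tag{3.8}$$

At $p_2$ we again have $s_1\equiv s_2\equiv1$ modulo $p_2^{A+1}$, but $s_3$ behaves differently. Here $\bar x_3^k=I$, while
$$\bar x_3^{-1}\bar c^{-1}=\begin{pmatrix}1&-2\\1&-1\end{pmatrix}$$
has square $-I$. Since $k$ is odd, $\bar s_3$ is this matrix up to sign. It sends the lines $0,1$ to $2,\infty$. If $n=n'$, $Y=Y'$ and $i=i'$, then $C$ has the type of $a^is_3a^{-i}$, which has size $2|i|$ and head 0 or 1. In that case
$$N=|D_0|_{p_2}+2|i|.\tag{3.9}$$

Now let $w$ be admissible. The first line of (3.5) says that all switch exponents equal $k$ and that $m_\kappa=k-\kappa$. At $q_\kappa$ we have $0=|w|_{q_\kappa}\ge|J_\kappa-J'_\kappa|$, so $J_\kappa=J'_\kappa=A+N+1$.

Let $p$ be one of $p_0,p_1,p_2$, and let $(d_\kappa,e_\kappa)$ be the gauge at $p$. Then $|D_\kappa|_p\le|w|_p+|C|_p\le N+A$. Theorem 3.2 gives
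$$\operatorname{ord}_p(k-\kappa)\ge2(A+N+1)-1-(N+A)\ge A+1.$$
So (3.7) holds, and (3.8) shows that $C_0$ and $C_1$ are powers of $c$ in the free group.

If $n\ne n'$, then $C_0$ is reduced as written and contains $a$. Thus $n=n'$, and $Ya^{-i}c^j=Y'a^{-i'}$ for some $j$. Comparing reduced words gives $j=0$, $Y=Y'$ and $i=i'$.

The exponent sum of $c$ in $C_1$ is now 1, so $C_1=c$. That is,
$$Ya^{-i}c=ca^nca^{-n}Yc^{-1}a^{-i}.$$
Reading the exponent of $a$ after each successive $c$ gives
$$(i_1,\dots,i_l,-i,0)=(n,-n,i_1,\dots,i_{l-1},i_l-i).$$
So the exponents of $Y$ are $n,-n,n,\dots$, and $i=i_l$. It follows that $A=2n(l+2)$ and $\#c=2(l+1)+3k$, whence $B=l+2$. Finally, (3.9) gives $N\ge2n$.

For the converse, let $Y=Y'$ have $l=B-2$ exponents $n,-n,n,\dots$, and take $n'=n$ and $i=i'=i_l$. Then $C_0=1$, $C_1=c$ and $A=2nB$. Set every $J_\kappa$ and $J'_\kappa$ equal to $J=A+2n+1$. By the Chinese remainder theorem there is an odd $k\ge3$ with
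$$(p_0p_2q_0)^{2J}\mid k,\qquad(p_1q_1)^{2J}\mid k-1.$$
Use $k$ for all switch exponents, and put $m_\kappa=k-\kappa$. Both $D_0$ and $D_1$ then have size 0 at all five test primes. Equations (3.8) and (3.9) show that $N=2n$ and that the block is admissible. ∎

We can now encode any recursively enumerable set. Parts 2 and 3 of the next theorem prepare for Section 4.

**Theorem 3.10.** *Let $R\subset\mathbb N$ be recursively enumerable. There are a finite set*
$$\mathcal P=\mathcal P_0\sqcup\{\rho_0,\rho_1\}\sqcup\{\pi_0,\dots,\pi_4\}$$
*of primes greater than 3 and congruent to 3 modulo 4, a finitely generated submonoid $\mathcal V\subset\mathbb N^{\mathcal P_0}$, and a finite set $S\subset\Gamma$, with these properties.*

1. *$m\in R$ if and only if some product $g$ of elements of $S$ satisfies*
$$(|g|_p)_{p\in\mathcal P_0}\in\mathcal V,\qquad|g|_{\rho_0}=m,\qquad|g|_{\rho_1}=1.$$
2. *The elements of $S$ are neutral at $\pi_0,\pi_2,\pi_4$.*
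3. *At each of $\pi_1,\pi_3$ there are disjoint sets of lines $\mathcal I\ni\infty$ and $\mathcal K\ni0$, neither containing the line 1, such that every $s\in S$ has positive size, head in $\mathcal I$ and tail in $\mathcal K$. This size is at least $\sum_{p\in\mathcal P_0}|s|_p$.*

**Proof.** By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], $R$ is the set of values of one unknown $\xi_0$ in the solutions over $\mathbb N$ of a polynomial equation with integer coefficients. By adding unknowns and using $2\xi\eta=(\xi+\eta)^2-\xi^2-\eta^2$, we replace it by a system of linear equations and equations $\eta=\xi^2$. We may assume there is at least one of the latter.

Represent each unknown $\xi_j$ by the count of a new letter $f_j$. For each equation $\eta=\xi^2$, take two admissible blocks on new, disjoint alphabets. Call their parameters $(A,B,N)$ and $(A',B',N')$, and impose
$$B=\xi+3,\quad B'=\xi+4,\quad N=2B',\quad N'=2B,\quad A=A'=2(\eta+7\xi+12).$$
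By Theorem 3.6, $A/2$ is a positive common multiple of the consecutive integers $B$ and $B'$, and is at most $BB'$. So $A=2BB'$, which says that $\eta=\xi^2$. (Squaring by common multiples is an old device; see [R].) Conversely, Theorem 3.6 supplies such blocks whenever $\eta=\xi^2$.

Let $\mathcal L$ be the language of words consisting of nonnegative powers of $f_0,f_1,\dots$, followed by one block on each block alphabet, in a fixed order. It is a regular language of nonempty reduced words. We have shown that $m\in R$ exactly when some word of $\mathcal L$ has $\#f_0=m$ and satisfies a fixed linear system in its counts and its sizes at the test primes.

Next we remove the regular constraint by attaching a letter to each state, in the manner of [LS]. Take an automaton for $\mathcal L$ in which each edge reads one letter or its inverse and lies on an accepting path. We may assume it has one initial state $\iota$, with no incoming edges, and one final state $\phi$, with no outgoing edges. Introduce a letter $b_u$ for each state $u$. Let $S$ consist of the words $b_u\,x\,b_{u'}^{-1}$, one for each edge from $u$ to $u'$ with label $x$.

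Split a product of elements of $S$ into maximal paths. Path labels are reduced and nonempty, so the reduced product has exactly two state letters for each of these paths. The conditions
$$\#b_\iota=\#b_\phi=1,\qquad\#b_u=0\quad(u\ne\iota,\phi)$$
therefore select exactly the words $b_\iota wb_\phi^{-1}$ with $w\in\mathcal L$. Add these conditions to the linear system. Then make the system homogeneous by multiplying every constant term by $\#b_\iota$.

The alphabet and automaton do not depend on the primes. We now choose all primes to be distinct, sufficiently large and congruent to 3 modulo 4. Let $\mathcal P_0$ consist of five test primes for each block, together with counting primes for the entire alphabet. Letters outside a block are to be neutral at its test primes. By (3.1), the system is a homogeneous linear system in the sizes at $\mathcal P_0$. Its nonnegative integer solutions form a finitely generated monoid $\mathcal V$, by Gordan's lemma.

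At $\rho_0$, give $f_0$ type $(1,E)$ and make all other letters neutral. Do the same with $b_\iota$ at $\rho_1$. These two letters occur only with positive exponents, so $|g|_{\rho_0}=\#f_0$ and $|g|_{\rho_1}=\#b_\iota$. This gives part 1. For part 2, make every letter neutral at $\pi_0,\pi_2,\pi_4$.

For part 3, number the states $0,1,2,\dots$, and number the letters other than state letters $1,\dots,\nu$. At $\pi_1$ and $\pi_3$, give the $j$-th letter size $6|\mathcal P_0|$, head $2j$ and tail $2j+1$. Give $b_u$ size 0 and leading term $\left(\begin{smallmatrix}1&2\nu u\\0&1\end{smallmatrix}\right)$. Then $b_uxb_{u'}^{-1}$ has head $2\nu u+\operatorname{head}(x)$ and tail $2\nu u'+\operatorname{tail}(x)$. None of these lines is $0$, $1$ or $\infty$. A tail could equal a head only if two consecutive edges had inverse labels, which does not happen. The size bound holds because an element of $S$ has three letters, each of size at most 2 at every prime of $\mathcal P_0$.

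Each letter has now been given a nonempty open condition at every prime of $\mathcal P$. Strong approximation supplies values in $\Gamma$ meeting all of them. ∎

## 4. Reaching the target

We keep the notation of Theorem 3.10. The plan is to add generators that can cancel a product of elements of $S$ exactly when it has the right sizes. The primes $\pi_0,\dots,\pi_3$ will force the generators to appear in the intended order.

Regard $\mathcal V$ as a subset of $\mathbb N^{\mathcal P}$, and let $\mathcal V_0$ be a finite generating set containing 0. Let $\mathbf e_j$ be the unit vector at $\pi_j$. With $L$ as in Theorem 2.3, define the finite sets
$$\mathcal A=\bigcup_{\mathbf v\in\mathcal V_0}H_L(\mathbf e_2+\mathbf e_3+\mathbf v),\qquad\mathcal B=H_L(\mathbf e_2+\mathbf e_1),\qquad\mathcal Z=H_L(\mathbf e_2).$$

Let $E'$ be a rank one matrix with image 1 and kernel 2, and let $E''$ be one with image and kernel both equal to 1. Put
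$$M_1=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\qquad M_2=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad M=M_1M_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
By strong approximation, choose *left markers* $\sigma$, *right markers* $\tau$, and elements $t,h$ in $\Gamma$ with the types in Table 1. A dash means neutral. A star stands for an arbitrary element of $SL_2(\mathbb F_p)$, and we take one marker for every way of filling in the stars, independently at each prime.

| | $\pi_0$ | $\pi_1$ | $\pi_2$ | $\pi_3$ | $\pi_4$ | $\rho_0$ | $\rho_1$ | $p\in\mathcal P_0$ |
|---|---|---|---|---|---|---|---|---|
| $\sigma$ | $(1,E)$ | $(1,E'')$ | $(0,M_1)$ | $(0,*)$ | – | $(0,*)$ | $(0,*)$ | $(0,*)$ |
| $\tau$ | $(1,E')$ | $(0,*)$ | $(0,M_2)$ | $(1,E'')$ | – | $(0,*)$ | $(0,*)$ | $(0,*)$ |
| $t$ | $(2,EE')$ | $(1,E'')$ | $(0,M)$ | $(1,E'')$ | – | – | $(1,E)$ | – |
| $h$ | – | – | – | – | – | $(1,E)$ | – | – |

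**Table 1: Types of the markers and of $t$ and $h$.**

Let $F$ consist of $S$, $\mathcal A$, $\mathcal B$, $\mathcal Z$ and all the markers. Write $t_m=th^m$. It has size $m$ at $\rho_0$, and the same type as $t$ at the other primes of $\mathcal P$. The next theorem is the equivalence of statements 1 and 2 in Theorem 1.1.

**Theorem 4.1.** *The element $t_m$ is a product of elements of $F$ if and only if $m\in R$.*

**Proof.** Suppose that $t_m$ is such a product. We examine one prime at a time.

At $\pi_0$ all generators other than markers are neutral. The markers have heads $\infty,1$ and tails $0,2$, so their sizes add. Since $t_m$ has size 2, there are exactly two markers. Its head shows that the first is a left marker, and its tail shows that the second is a right marker. Thus
$$t_m=W_1\,\sigma\,W_2\,\tau\,W_3,\tag{4.2}$$
where the $W_i$ are possibly empty products without markers.

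At $\pi_2$ the elements of $S$ are neutral, and those of $\mathcal A\cup\mathcal B\cup\mathcal Z$ have type $(1,E)$. Suppose one of the latter occurs in $W_2$. Since $EM_1E=EM_2E=E$, the product of all the leading terms in (4.2) is then nonzero, and $t_m$ has positive size. But its size is 0. So $W_2$ uses only elements of $S$.

At $\pi_1$, each $W_i$ either consists of neutral generators, or has positive size, head in $\mathcal I$ and tail in $\mathcal K$. Rewrite (4.2) as $W_1\sigma W_2\tau=t_mW_3^{-1}$. The line 1 lies in neither $\mathcal I$ nor $\mathcal K$, so sizes add on both sides. The right side has head 1. If $W_1$ had positive size, the left side would have its head in $\mathcal I$. So $W_1$ uses only elements of $\mathcal A\cup\mathcal Z$.

At $\pi_3$ we compare tails in $\sigma W_2\tau W_3=W_1^{-1}t_m$ in the same way. This shows that $W_3$ uses only elements of $\mathcal B\cup\mathcal Z$.

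At a prime $p\in\mathcal P_0$, the elements $\sigma,\tau,W_3,t_m$ now all have size 0, so $|W_2|_p=|W_1|_p$. These sizes form a vector in $\mathcal V$, by the definition of $\mathcal A$. At $\rho_0$ and $\rho_1$, the sizes of $W_2$ are those of $t_m$, namely $m$ and 1. By Theorem 3.10, $m\in R$.

Conversely, let $m\in R$, and take $g$ as in part 1 of Theorem 3.10. For $n\ge1$ put
$$\mathbf v=(|g|_p)_{p\in\mathcal P_0}+|g|_{\pi_3}\mathbf e_3+n\mathbf e_2,\qquad\mathbf v'=|g|_{\pi_1}\mathbf e_1+n\mathbf e_2.$$
We claim that markers can be chosen, independently of $n$, so that $\omega=\sigma g\tau$ satisfies
$$t_m\in\Sigma_p(v_p)\,\omega\,\Sigma_p(v'_p)\qquad\text{for all }p\in\mathcal P.\tag{4.3}$$

At $\pi_2$, both $t_m$ and $\omega$ lie in $KM$, and (4.3) follows from $M=\Delta^nM\Delta^n$. At any other prime it is enough, by part 2 of Theorem 2.1, that $\omega$ have the same type as $\Delta^{-v_p}t_m\Delta^{-v'_p}$. There are four cases.

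- At $\pi_0$ and $\pi_4$ this holds for every choice of markers.
- At $\pi_1$, both $\sigma g$ and $t_m\Delta^{-v'_p}$ have size $|g|_p+1$ and head 1. Their leading terms differ by a right factor in $SL_2(\mathbb F_p)$, which we take as $\bar\tau$.
- At $\pi_3$, both $g\tau$ and $\Delta^{-v_p}t_m$ have size $|g|_p+1$ and tail 1. Their leading terms differ by a left factor, which we take as $\bar\sigma$.
- At the remaining primes, $v'_p=0$, and $g$ and $\Delta^{-v_p}t_m$ have the same size. Both $\bar\sigma$ and $\bar\tau$ are free, so the leading terms can be matched.

This proves the claim. By (4.3), each open set
$$\{W\in\Sigma_p(v'_p):t_mW^{-1}\omega^{-1}\in\Sigma_p(v_p)\}$$
is nonempty. Strong approximation gives $W_1\in H(\mathbf v)$ and $W_3\in H(\mathbf v')$ with $t_m=W_1\omega W_3$.

It remains to control the sizes at 3. The group $\Lambda=H(0)\cap\omega^{-1}H(0)\omega$ does not depend on $n$. It contains a congruence subgroup, so it has finite index in $H(0)$. For $\lambda\in\Lambda$ we may replace $(W_1,W_3)$ by $(W_1\omega\lambda^{-1}\omega^{-1},\lambda W_3)$. Cocompactness therefore lets us bound $|W_3|_3$ independently of $n$. Then $|W_1|_3$ is bounded too, since $W_1=t_mW_3^{-1}\omega^{-1}$.

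By part 3 of Theorem 3.10, $|g|_{\pi_3}\ge\sum_{p\in\mathcal P_0}|g|_p$. So $(|g|_p)_{p\in\mathcal P_0}$ is a sum of exactly $|g|_{\pi_3}$ elements of $\mathcal V_0$, some possibly zero. Take $n$ larger than $|g|_{\pi_1}$, $|g|_{\pi_3}$ and the two bounds at 3. Then $\mathbf v$ is a sum of $n$ of the vectors defining $\mathcal A\cup\mathcal Z$, and $\mathbf v'$ is a sum of $n$ of those defining $\mathcal B\cup\mathcal Z$. By Theorem 2.3, $W_1$ and $W_3$ are products of elements of $F$, and hence so is $t_m$. ∎

To finish the proof of Theorem 1.1 we must show that statement 3 implies statement 2. Suppose a product $W$ of elements of $F$ moves the north pole to the same place as $t_m$. Then $t_m^{-1}W$ commutes with $\mathbf k$, so it equals $\alpha+\delta\mathbf k$ with $\alpha^2+\delta^2=1$.

The common denominator of $\alpha$ and $\delta$ is the hypotenuse of a primitive Pythagorean triple, so its prime factors are all congruent to 1 modulo 4. No such prime occurs in a denominator in $\Gamma$. Thus $t_m^{-1}W\in\{\pm1,\pm\mathbf k\}$. Since this element is neutral at $\pi_4$, it equals 1. This completes the proof of Theorem 1.1, and with it Theorems 1.2 and 1.3.

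## 5. Conclusions and Speculations

With one odd prime, size makes products of rotations tractable. The elements of $G$ whose denominators involve no other odd prime act properly and cocompactly on a tree. They form a virtually free group, in which semigroup membership is decidable (see [DPS]). With enough primes, the same rules for sizes can describe every recursively enumerable set.

We have made no attempt to economize on primes, and the construction uses many. Two odd primes already give a lattice acting on a product of two trees. We suspect that membership is undecidable there, but our argument does not show it.

The absence of inverses is essential to the proof. In Section 4 the order of the generators is enforced by the fact that certain tails never meet certain heads, and adjoining inverses would destroy this. Our results therefore say nothing about membership in finitely generated sub*groups* of $SO(3,\mathbb Q)$. Nor do they determine whether one can decide if a semigroup of rational rotations is free, or if it contains the identity.
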